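\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Sm}{\mathbf{Sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}
\newtheorem{cor-intro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
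\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{para}[lemma]{}
\numberwithin{equation}{lemma}

\begin{document}

\title[Birational lattices via partial fractions and traces]{Birational lattices in the cohomology of the structure sheaf via partial fractions and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merici, R\"ulling and Saito refined the cohomology of the structure sheaf of smooth proper schemes over a non-archimedean field $K$ to a birational and $\A^1$-invariant theory with values in $\cO_K$-lattices which satisfies tame descent. We give a short proof of their theorem which uses neither rigid geometry nor the tame site. It rests on partial fractions over a valuation ring and on the trace of a finite field extension. Resolution of singularities serves only to provide a compactification. As a consequence, birational automorphisms of smooth proper varieties in positive characteristic act quasi-unipotently on the cohomology of the structure sheaf in every dimension.
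\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a field with a non-trivial non-archimedean absolute value, let $R$ be its ring of integers, and fix $\pi\in R$ with $0<|\pi|<1$. If a cohomology theory over $K$ carries $R$-lattices which are respected by all pullbacks, then the eigenvalues of every endomorphism have absolute value at most one. For the cohomology of the structure sheaf of a smooth proper $K$-scheme, each proper flat model over $R$ provides a lattice, but a morphism need not extend to given models. Merici, R\"ulling and Saito \cite{MRS} constructed lattices which are functorial, even for rational maps. The purpose of this note is to give a short algebraic proof of their result.

Let $\Sm_K$ be the category of smooth separated $K$-schemes of finite type. Following \cite{MRS}, we write $\cD^{\ge0}(R)^f\subset\cD^{\ge0}(R)$ for the complexes each of whose cohomology groups has a finitely generated submodule with quotient annihilated by a power of $\pi$.

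\begin{theorem}\label{thm:main}
There is a functor $\cF\colon\Sm_K^{\rm op}\to\cD^{\ge0}(R)$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{main1} Let $X\in\Sm_K$.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{a} Every smooth compactification $\Xb$ of $X$ gives an equivalence
\[\cF(X)\otimes_RK\simeq R\Gamma(\Xb,\cO),\]
which is natural in the pair $(X,\Xb)$.
\item\label{b} {\rm($\A^1$-invariance)} Pullback gives $\cF(X)\simeq\cF(X\times_K\A^1_K)$.
\item\label{c} {\rm(Birational invariance)} Pullback along a birational morphism $Y\to X$ in $\Sm_K$ gives $\cF(X)\simeq\cF(Y)$.
\item\label{d} {\rm(Tame descent)} If $Y\to X$ is an $R$-tame covering in $\Sm_K$ with \v Cech nerve $Y_\bullet$, then $\cF(X)\simeq\varprojlim_{[n]\in\Delta}\cF(Y_n)$.
\end{enumerate}
\item\label{main2} We have $\cF(X)\in\cD^{\ge0}(R)^f$ whenever $X$ has a smooth compactification, in particular for all $X$ if $\ch(K)=0$. The same holds if $\dim X\le3$ and $K$ is either perfect or a complete discrete valuation field.
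\end{enumerate}
\end{theorem}

Here birational means an isomorphism over a dense open subset with dense preimage.\footnote{Density of the preimage is implicit in \cite{MRS}. Without it, \ref{c} for $\P^1_K\sqcup\Spec K\to\P^1_K$ would contradict \ref{a}.} An \'etale covering $Y\to X$ is \emph{$R$-tame} \cite{HS} if, for each $x\in X$, each valuation ring $V\supset R$ of $\kappa(x)$ extends to a valuation ring $W$ of $\kappa(y)$, for some $y$ over $x$, such that $[\Frac W^{sh}:\Frac V^{sh}]$ is invertible in $V$.

Theorem \ref{thm:main} contains \cite[Theorem 1]{MRS}. There $K$ is complete and either discretely valued or algebraically closed, and in positive characteristic all schemes have dimension at most $3$. As part \ref{main1} has no restriction on the dimension, we can also remove this restriction from the applications to $H^i(X,\cO_X)$ in \cite[Theorem 2 and Corollary 1]{MRS}.

\begin{theorem}\label{thm:application}
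Let $X$ be a smooth proper scheme over a field $k$ and let $\varphi\colon X\dashrightarrow X$ be a rational map over $k$. Then the eigenvalues of $\varphi^*$ on $H^i(X,\cO_X)$ are integral over $\Z$.
\end{theorem}

The action is defined in \ref{para:application}. Since $\overline{\F}_p^\times$ is a torsion group, we obtain:

\begin{cor-intro}
If $\ch(k)>0$, every birational $k$-automorphism of $X$ acts quasi-unipotently on $H^i(X,\cO_X)$.
\end{cor-intro}

\subsection*{Construction of \texorpdfstring{$\cF$}{F}}
We take the ordinary sheaf cohomology
\[\cF(X):=R\Gamma(\Spa(X,R),\cO^+)\]
of the topological space of pairs $(x,V)$, where $x\in X$ and $V\supset R$ is a valuation ring of $\kappa(x)$, see \ref{para:spa}. To study it, we attach to a domain $B$ a module $N(B)$ which measures the difference between $B$ and the cohomology of $\cO$ on its Riemann--Zariski space. The central statement is the following.

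\begin{theorem}[Theorem \ref{thm:jacobian}]\label{thm:jacobian-intro}
Let $V$ be a valuation ring and let $B\supset V$ be a domain of finite type over $V$. Then the Jacobian ideal of $B$ over $V$ annihilates $N(B)$.
\end{theorem}

For polynomial rings this comes from partial fractions in one variable, and the general case follows by taking traces. We apply it in two ways. With $V=R$, it shows that the cohomology of any proper flat model of a smooth proper scheme computes that of the Riemann--Zariski space up to bounded torsion. With $V$ a valuation ring of $\kappa(x)$, it gives the following comparison.

\begin{theorem}[Theorem \ref{thm:comparison}]\label{thm:comparison-intro}
If $X\in\Sm_K$ is connected with function field $L$, then $\cF(X)$ is the cohomology of $\cO$ on the Riemann--Zariski space of $L$ over $R$.
\end{theorem}

Now \ref{c} is immediate, \ref{b} is the one-variable computation, and \ref{d} holds because tameness provides integral elements of trace one.

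\subsection*{Relation to earlier work}
The functor of \cite{MRS} is the tame cohomology of an ideal in the tame structure sheaf, so it is not the same as ours. It is identified with a rigid analytic cohomology by means of formal GAGA and almost coherent sheaves. Its properties are then deduced from principalization, base change for overconvergent sheaves, and theorems of Bartenwerfer \cite{B2} and van der Put \cite{vdP}. The analytic construction which \cite{MRS} attributes to Bhatt also rests on \cite{B2}. None of these results is used below, nor is the birational invariance of $H^i(X,\cO_X)$ \cite{CR}, which follows from \ref{a}. Our main outside tools are Zariski's connectedness theorem and Zariski's main theorem.

Several ideas are borrowed. Lemma \ref{lem:fractions} is an algebraic form, for valuations of any rank, of the Mittag-Leffler decomposition, and the induction on the number of variables is modelled on \cite{vdP}. The analytic counterpart of the resulting vanishing is \cite{B3}. Kerz, Saito and Tamme \cite[\S1]{KST} pass from polydiscs to smooth affinoids by discriminants, much as we do by traces. In degree zero, Theorem \ref{thm:jacobian-intro} is a variant of the theorem of Lipman and Sathaye \cite{LS}. Reaching the Jacobian ideal through the differents of Noether normalizations is a standard method, see e.g.\ \cite{IT}. The cohomology of $\cO^+$ on $\Spa(X,R)$ was studied by H\"ubner \cite{Hub}. She proved a purity theorem close to Theorem \ref{thm:comparison-intro} assuming resolution of singularities, and \ref{d} is in substance her comparison with tame cohomology.

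Over $K=k(\!(\pi)\!)$ of characteristic $p$, a smooth scheme need not have a smooth compactification. An example is the smooth locus of the regular curve $y^2=x^p-\pi$, for $p$ odd. The finiteness statement \cite[Theorem 4.18]{MRS} assumes that one exists. The only purpose of \S\ref{ss:regular}, which uses N\'eron desingularization, is to cover the remaining schemes.

\section{Recollection}

In this section we fix notation and collect standard facts on spaces of valuations. Valuation rings may have any rank and may be fields.

\begin{para}\label{para:RZ}
Let $A$ be a subring of a field $L$. The Riemann--Zariski space $\RZ(L/A)$ is the set of valuation rings of $L$ containing $A$, with the subsets $\RZ(L/A[f_1,\dots,f_m])$ as a basis of open sets. It carries the sheaf $\cO(U)=\bigcap_{V\in U}V$, for $U\neq\emptyset$, whose stalk at $V$ is $V$. We write $R\Gamma(L/A)$ and $H^i(L/A)$ for the cohomology of $\cO$. Thus $H^0(L/A)$ is the integral closure of $A$ in $L$, and $\RZ(L/A)$ depends only on this closure.

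A \emph{model} of $L/A$ is the reduced closure of an $L$-point in some $\P^n_A$. The ringed space $\RZ(L/A)$ is the cofiltered limit of the models, see \cite[VI, \S17]{ZS} and \cite{Tem}. Cohomology turns cofiltered limits of spectral spaces along spectral maps into colimits \cite[Tag 0A37]{St}. Hence
\begin{align}
H^i(L/A)&=\varinjlim\nolimits_{\cX}H^i(\cX,\cO_\cX),&&\text{$\cX$ running over the models},\label{eq:models}\\
H^i(L/A)&=\varinjlim\nolimits_\lambda H^i(L_\lambda/A_\lambda),&&\text{for filtered unions }L=\textstyle\bigcup L_\lambda,\ A=\bigcup A_\lambda,\label{eq:union}\\
H^i(L/S^{-1}A)&=S^{-1}H^i(L/A),&&\text{for $S\subset A\setminus\{0\}$ multiplicative},\label{eq:loc}
\end{align}
where the third formula follows from the first. For a subfield $F\subset L$ and a subring $P\subset F\cap A$, let $q\colon\RZ(L/A)\to\RZ(F/P)$ be the restriction map. By \eqref{eq:union},
\begin{equation}\label{eq:stalk}
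(R^iq_*\cO)_V=H^i(L/V[A]),\qquad V\in\RZ(F/P).
\end{equation}
\end{para}

\begin{para}\label{para:dim}
Let $\cX$ be an integral scheme, dominant and of finite type over a valuation ring $V$, with generic fiber of dimension $d$. Then all fibers have dimension at most $d$. Indeed, any $d+1$ local functions satisfy a non-zero polynomial relation over $\Frac V$, and we can scale it so that its coefficients lie in $V$ and one of them is $1$.
\end{para}

\begin{para}\label{para:trace}
Let $L/F$ be a finite field extension and let $P\subset F$ be a subring. For a valuation ring $V$ of $F$, the models of $L/V$ are finite over $V$ by \ref{para:dim}, so $H^i(L/V)=0$ for $i>0$. Therefore \eqref{eq:stalk} gives
\begin{equation}\label{eq:finite}
R\Gamma(L/P)=R\Gamma(\RZ(F/P),\cO_L),
\end{equation}
where $\cO_L=q_*\cO$ is the integral closure of $\cO$ in the constant sheaf $L$. The trace $\cO_L\to\cO$ induces $\Tr\colon H^i(L/P)\to H^i(F/P)$, and
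\begin{equation}\label{eq:projection}
\Tr(b\cdot q^*\xi)=\Tr(b)\,\xi,\qquad b\in H^0(L/P),\ \xi\in H^i(F/P).
\end{equation}
\end{para}

\begin{defn}
For a domain $B$ with fraction field $L$ we set
\[N^0(B)=H^0(L/B)/B,\qquad N^i(B)=H^i(L/B)\ \text{ for } i>0,\qquad N(B)=\bigoplus\nolimits_{i\ge0}N^i(B).\]
By \ref{para:RZ}, the $B$-module $N(B)$ commutes with localization and with filtered unions. By \ref{para:trace}, it vanishes if $B$ is a valuation ring.
\end{defn}

\begin{para}\label{para:spa}
Let $R$ be any subring of a field $K$ and let $X$ be a $K$-scheme. As in \cite{Tem} and \cite{Hub}, $\Spa(X,R)$ is the set of pairs $(x,V)$ with $x\in X$ and $V\in\RZ(\kappa(x)/R)$. A basis of its topology is formed by the sets
\[U(f_1,\dots,f_m)=\{(x,V)\mid x\in U,\ f_1(x),\dots,f_m(x)\in V\},\]
with $U\subset X$ open and $f_j\in\cO(U)$. In the inverse image of $\cO_X$ under $(x,V)\mapsto x$, let $\cO^+$ be the subsheaf of sections whose value at each $(x,V)$ lies in $V$. Its stalk at $(x,V)$ is the preimage of $V$ in $\cO_{X,x}$. This ringed space is functorial in $X$. Using Godement resolutions we get a contravariant functor
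\[\cF_R(X):=R\Gamma(\Spa(X,R),\cO^+)\]
from $K$-schemes to complexes of $R$-modules in non-negative degrees. For a field $L\supset K$ we have $\cF_R(\Spec L)=R\Gamma(L/R)$.
\end{para}

\section{Cohomology of Riemann--Zariski spaces}

In this section $V$ is a valuation ring with fraction field $F$, maximal ideal $\fm$, and valuation $|-|$, written multiplicatively.

\begin{lemma}\label{lem:fractions}
Let $f\in F(t)\setminus F$ and put $f_+=f$, $f_-=1/f$. Every $g\in F(t)$ which is integral over $V[f_+,f_-]$ can be written as $g=g_+-g_-$, with $g_\pm\in F(t)$ integral over $V[f_\pm]$.
\end{lemma}

\begin{proof}
After exchanging $f_+$ and $f_-$ if necessary, we have $f(0)\in V$. The two opens $\{f_\pm\neq\infty\}$ cover $\P^1_F$, and $g$ is regular on their intersection. As $H^1(\P^1_F,\cO)=0$, we can write $g=g_+-g_-$ with $g_\pm$ integral over $F[f_\pm]$. Subtracting a constant from both, we arrange $g_+(0)=0$. We show that this decomposition works.

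Let $T^n+\sum_ja_{\pm,j}T^{n-j}$ be the characteristic polynomial of $g_\pm$ for the extension $F(t)/F(f)$. Then $a_{\pm,j}\in F[f_\pm]$, and we let $|a_{\pm,j}|$ be the largest value of its coefficients. Since $V[f_\pm]$ is normal, we have for $\gamma\in F^\times$
\begin{equation}\label{eq:bound}
g_\pm/\gamma\text{ is integral over }V[f_\pm]\iff|a_{\pm,j}|\le|\gamma|^j\text{ for all }j.
\end{equation}
We have to prove these inequalities for $\gamma=1$. To do so we may extend the valuation to $\overline F$ and assume $F=\overline F$. Suppose they fail, and choose $\gamma$ with $|\gamma|=\max_{\pm,j}|a_{\pm,j}|^{1/j}>1$. Then both $h_\pm:=g_\pm/\gamma$ are integral over the respective rings $V[f_\pm]$, and $|\gamma|$ is minimal with this property.

Let $\cX$ be the closure of the point $(f,h_+,h_-)$ in $(\P^1_V)^3$, and let $U_\pm=\{f_\pm\ne\infty\}\subset\cX$. Each local ring of $U_\pm$ contains $h_\pm$ or its inverse. As $h_\pm$ is integral over this ring, it follows that $h_\pm\in\cO(U_\pm)$. We have $\cO(\cX)\subset H^0(F(t)/V)=V$, so the reduced closed fiber $\cX_0$ is connected by Zariski's connectedness theorem \cite[Tag 03H2]{St}.

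Since $g$ is integral over $\cO(U_+\cap U_-)$ and $1/\gamma\in\fm$, the function $h_+-h_-=g/\gamma$ vanishes on $\cX_0\cap U_+\cap U_-$. Thus $h_+$ and $h_-$ glue to a function on $\cX_0$, which must be constant. The point $t=0$ gives a section of $\cX\to\Spec V$. It lies in $U_+$ because $f(0)\in V$, and $h_+$ vanishes along it. So the constant is zero.

By quasi-compactness there are now $m\ge1$ and $0\ne a\in\fm$ with $h_\pm^m\in a\,\cO(U_\pm)$ for both signs. By properness, $\cO(U_\pm)$ is integral over $V[f_\pm]$. Hence so is $h_\pm/a^{1/m}$, which contradicts the minimality of $|\gamma|$.
\end{proof}

\begin{prop}\label{prop:line}
For every ring $A$ with $V\subset A\subset F(t)$ we have $H^i(F(t)/A)=0$ for $i>0$.
\end{prop}

\begin{proof}
We use \eqref{eq:models}. Let $\cY\subset\P^n_A$ and $\cX\subset\P^n_V$ be the closures of the same $F(t)$-point. By cofinality we may assume that $\cX$ has function field $F(t)$. The closed fiber of $\cX$ has dimension at most one by \ref{para:dim}. So there are two forms $s_+,s_-$ of the same positive degree with no common zero on this fiber, and hence none on $\cX$. The affine opens $U_\pm=\{s_\pm\ne0\}$ cover $\cX$, and $f=s_-/s_+\colon\cX\to\P^1_V$ is not constant on the generic fiber, which is a projective curve.

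As $\cY$ is closed in $\cX\otimes_VA$, we get $H^i(\cY,\cO)=0$ for $i\ge2$, and the $A$-module $H^1(\cY,\cO)$ is generated by the \v Cech classes of elements $g\in\cO(U_+\cap U_-)$. Such a $g$ is integral over $V[f,1/f]$. By Lemma \ref{lem:fractions} it becomes a coboundary on $\RZ(F(t)/A)$.
\end{proof}

\begin{corollary}\label{cor:poly}
For every subring $P$ of a field $L$ we have
\[H^i(L(t)/P)=H^i(L/P),\qquad H^i(L(t)/P[t])=H^i(L/P)\otimes_PP[t].\]
In particular, $N(B[t])=N(B)\otimes_BB[t]$ for every domain $B$, and $N(V[t_1,\dots,t_d])=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:stalk} and Proposition \ref{prop:line}, the complex $Rq_*\cO$ on $\RZ(L/P)$ equals $\cO$ in the first case and $\bigoplus_{n\ge0}\cO\,t^n$ in the second. Cohomology on a spectral space commutes with direct sums.
\end{proof}

Let $B=V[x_1,\dots,x_n]/\fa$ be a domain containing $V$, and put $d=\dim(B\otimes_VF)$ and $r=n-d$. The \emph{Jacobian ideal} $J_{B/V}$ is the $d$-th Fitting ideal of $\Omega_{B/V}$. It is generated by the $r\times r$ minors of the matrices $(\partial f_i/\partial x_j)$ with $f_1,\dots,f_r\in\fa$.

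\begin{thm}\label{thm:jacobian}
We have $J_{B/V}\cdot N(B)=0$.
\end{thm}

\begin{proof}
We first pass to generic coordinates. Let $u$ be an $n\times n$ matrix of indeterminates. The valuation ring $V'=V[u]_{\fm V[u]}$ is faithfully flat over $V$, and $N(B\otimes_VV')=N(B)\otimes_VV'$ by Corollary \ref{cor:poly}. So we may replace $V$ by $V'$ and the coordinates $x$ by $ux$. By \ref{para:dim} and Noether normalization, any $d$ of the new coordinates define a map $\Spec B\to\A^d_V$ which is finite on each fiber over $\Spec V$, and hence is quasi-finite.

After renumbering, it suffices to show that $\delta=\det(\partial f_i/\partial x_j)_{i,j\le r}$ annihilates $N(B)$. Let $P=V[x_{r+1},\dots,x_n]\subset B$, which is a polynomial ring, and put $E=\Frac P$ and $L=\Frac B$. We may assume $\delta\ne0$, so that $L/E$ is finite separable. In $B\otimes_PB$, Taylor expansion gives
\[0=f_i(x\otimes1)-f_i(1\otimes x)=\sum_{j\le r}g_{ij}\,(x_j\otimes1-1\otimes x_j),\]
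where the multiplication map $\mu$ sends $g_{ij}$ to $\partial f_i/\partial x_j$. Put $e=\det(g_{ij})=\sum_la_l\otimes b_l$. Then $\mu(e)=\delta$, and $e$ annihilates the kernel of $\mu$ by Cramer's rule. So $e=(\delta,0)$ in the decomposition $L\otimes_EL=L\times L'$ whose first projection is $\mu$. Taking the trace of $(y\otimes1)e$ over $1\otimes L$, we find
\begin{equation}\label{eq:different}
\delta y=\sum\nolimits_lb_l\Tr_{L/E}(a_ly),\qquad y\in L.
\end{equation}

Let $C$ be the integral closure of $P$ in $B$ and let $\fq$ be a prime of $B$. By Zariski's main theorem \cite[Tag 00Q9]{St} there is an $s\in C\setminus\fq$ with $C[1/s]=B[1/s]$. Replacing $s$ by a power, we have $sa_l,sb_l\in C$ for all $l$. Multiplied by $s^2$, the formula \eqref{eq:different} is then an identity of endomorphisms of the sheaf $\cO_L$ on $\RZ(E/P)$. Hence
\[s^2\delta\,\xi=\sum\nolimits_lsb_l\cdot q^*\Tr(sa_l\,\xi),\qquad\xi\in H^i(L/P)=H^i(L/C).\]
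As $N(P)=0$, the right side vanishes for $i>0$ and lies in $C$ for $i=0$. So $\delta$ annihilates $N(C)[1/s]=N(B)[1/s]$. Since $\fq$ was arbitrary, $\delta$ annihilates $N(B)$.
\end{proof}

\section{A comparison theorem with the cohomology of the function field}

In this section $K$ is an arbitrary field and $R\subset K$ is a subring.

\begin{prop}\label{prop:stalk}
Let $(A,\fm,k)$ be a regular local ring essentially of finite type over $K$, let $V$ be a valuation ring of $k$, and let $A^+\subset A$ be the preimage of $V$. Then $N(A^+)=0$.
\end{prop}

\begin{proof}
Note that $1+\fm$ consists of units of $A^+$, and that $N^0(A^+)=0$ because $A$ and $V$ are normal.

\emph{Case 1: $k=K$.} Write $A$ as the local ring at the origin of a domain $K[x_1,\dots,x_n]/\fa$ of dimension $n-r$. By regularity, after a linear change of coordinates $\fa$ contains elements $f_i\equiv x_i \bmod (x)^2$ for $i\le r$. For $0\ne a\in V$ put
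\[B_a=V[x_1/a,\dots,x_n/a]\subset A^+.\]
These rings have the filtered union $V+(x)$, whose localization at $1+(x)$ is $A^+$. If $a$ is sufficiently divisible, the polynomials $f_i(ay)/a$ lie in $V[y]$, and they are relations between the generators $y_j=x_j/a$ of $B_a$. Their first Jacobian minor is
\[\delta=\det(\partial f_i/\partial x_j)_{i,j\le r}\in1+\fm,\]
which does not depend on $a$. By Theorem \ref{thm:jacobian}, $\delta$ annihilates these $N(B_a)$. Hence the unit $\delta$ annihilates $N(A^+)$.

\emph{Case 2: $k/K$ is finite separable.} The finite \'etale $A$-algebra $A\otimes_Kk$ is a product of regular domains. Let $C$ be the factor through which $A\otimes_Kk\to k$ factors, and let $A'$ be the localization of $C$ at the kernel. Case 1 gives $N(A'^+)=0$.

Write $C/\fm C=k\times k'$, where the first factor is the residue field of $A'$. Let $B\subset C$ be the preimage of $V\times(V\cdot1)$ and let $S\subset B$ be the preimage of $(1,0)$. The characteristic polynomial over $A$ of an element of $B$ reduces modulo $\fm$ to $(T-v)(T-v')^{\dim_kk'}$ with $v,v'\in V$. Hence $B$ is integral over $A^+$, and $\Tr(S)\subset1+\fm$. Moreover $S^{-1}B=A'^+$. Indeed, each element of $C$ which is a unit in $A'$ has a multiple in $S$, so an element of $A'^+$ has the form $g/s=gs/s^2$ with $g\in C$ and $s\in S$, and then $gs\in B$.

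Now let $\xi\in N^i(A^+)$ with $i>0$. Since $S^{-1}N^i(B)=0$, some $s\in S$ annihilates $q^*\xi\in N^i(B)$. By \eqref{eq:projection} we get $\Tr(s)\xi=0$, so $\xi=0$.

\emph{General case.} Descending to finitely generated subfields of $K$, we write $A$ as a filtered union of local rings $A_\lambda$, essentially of finite type over the prime field, with $A_\lambda\to A$ flat and local. The $A_\lambda$ are regular by flat descent, and $A^+=\bigcup A_\lambda^+$ for the induced valuation rings. So we may assume that $K$ is a prime field. Then $k/K$ has a separating transcendence basis. A lift of it generates a subfield of $A$ over which $k$ is finite separable, and Case 2 applies.
\end{proof}

\begin{thm}\label{thm:comparison}
Let $X$ be a regular $K$-scheme of finite type. Restriction to the generic points $\eta$ of $X$ is an equivalence
\[\cF_R(X)\simeq\prod\nolimits_\eta R\Gamma(\kappa(\eta)/R).\]
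\end{thm}

\begin{proof}
We may assume that $X$ is integral, with function field $L$. Under $j\colon\RZ(L/R)\to\Spa(X,R)$, the preimage of a non-empty $U(f_1,\dots,f_m)$ is $\RZ(L/R[f_1,\dots,f_m])$. By \eqref{eq:union}, the stalk of $R^ij_*\cO$ at $(x,V)$ is therefore $H^i(L/A^+)$, where $A^+=\cO^+_{(x,V)}$. Proposition \ref{prop:stalk} gives $\cO^+\simeq Rj_*\cO$.
\end{proof}

The trivial valuations define a continuous map $\sigma\colon X\to\Spa(X,K)$, $x\mapsto(x,\kappa(x))$. It is natural in $X$, and $\sigma^{-1}\cO^+=\cO_X$.

\begin{lemma}\label{lem:proper}
If $X$ is proper over $K$, then $\sigma^*\colon\cF_K(X)\to R\Gamma(X,\cO)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\rho\colon\Spa(X,K)\to X$ send $(x,V)$ to the center of $V$, so that $\rho\sigma=\mathrm{id}$. For an affine open $U=\Spec K[f_1,\dots,f_m]$ we have $\rho^{-1}(U)=U(f_1,\dots,f_m)$. As $U$ runs over the affine neighborhoods of $x$, these sets form a basis of neighborhoods of $\sigma(x)$. Hence $\rho_*=\sigma^{-1}$ is exact, and $R\rho_*\cO^+=\cO_X$.
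\end{proof}

\section{Proofs of the main theorems}

Let $K$, $R$ and $\pi$ be as in the introduction, and let $\cF$ be the restriction of $\cF_R$ to $\Sm_K$.

\begin{para}\emph{Proof of \ref{a}, \ref{b} and \ref{c}.}
Theorem \ref{thm:comparison} gives \ref{c}. Together with the first formula of Corollary \ref{cor:poly} it gives \ref{b}. For \ref{a}, consider the natural maps
\[\cF_R(X)\otimes_RK\longleftarrow\cF_R(\Xb)\otimes_RK\longrightarrow\cF_K(\Xb)\xrightarrow{\ \sigma^*\ }R\Gamma(\Xb,\cO).\]
The first is an equivalence by \ref{c}, the second by Theorem \ref{thm:comparison} and \eqref{eq:loc}, and the third by Lemma \ref{lem:proper}.\qed
\end{para}

\begin{para}\emph{Proof of \ref{d}.}
We may assume that $X$ is connected, with function field $F$. Let $\Spec E$ be the generic fiber of $Y\to X$. The generic points of $Y_n$ form the spectrum of the finite \'etale $F$-algebra $E_n=E^{\otimes(n+1)}$. Theorem \ref{thm:comparison} and \eqref{eq:finite} give an equivalence of cosimplicial objects
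\[\cF(Y_\bullet)\simeq\cF_R(\Spec E_\bullet)\simeq R\Gamma(\RZ(F/R),\cO_{E_\bullet}),\]
where $\cO_{E_n}$ is the integral closure of $\cO$ in $E_n$. So it suffices to show that $\cO\to\cO_{E_\bullet}$ is a resolution. Its stalk at $V\in\RZ(F/R)$ is the complex of integral closures
\begin{equation}\label{eq:cech}
0\to V\to V_{E}\to V_{E\otimes E}\to\cdots.
\end{equation}

We claim that $\Tr\colon V_E\to V$ is surjective. This can be checked after the faithfully flat base change $V\to V^{sh}$. Put $F^{sh}=\Frac V^{sh}=F\otimes_VV^{sh}$. Integral closure commutes with \'etale base change \cite[Tag 03GE]{St}, so $V_E\otimes_VV^{sh}$ contains all idempotents of $E\otimes_FF^{sh}$. Let $W$ be an extension of $V$ as in the definition of tameness. The image of $E\otimes_FF^{sh}$ in $\Frac W^{sh}$ is a factor whose degree over $F^{sh}$ is invertible in $V$. This degree is the trace of the corresponding idempotent, which proves the claim.

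Choose $b\in V_E$ with $\Tr(b)=1$. The maps
\[y_0\otimes\dots\otimes y_n\longmapsto\Tr(by_0)\,y_1\otimes\dots\otimes y_n\]
form a contracting homotopy of the augmented complex $F\to E_\bullet$. Each of them is multiplication by an integral element followed by a trace, so it preserves integrality over $V$. Hence \eqref{eq:cech} is exact.\qed
\end{para}

\begin{para}\label{para:finite}\emph{Proof of \ref{main2}.}
We may assume that $X$ is connected, with function field $L$. Suppose first that it has a smooth compactification $\Xb$. By Nagata's theorem, $\Xb$ is the generic fiber of an integral proper $R$-scheme $\cX$. Being flat and of finite type over the domain $R$, this scheme is of finite presentation \cite[I, 3.4.7]{RG}. So $R\Gamma(\cX,\cO)$ is a perfect complex \cite[Tag 0B91]{St}. As $R$ is a valuation ring, the modules $H^i(\cX,\cO)$ are finitely generated.

Let $\rho\colon\RZ(L/R)\to\cX$ be the center map and let $Q$ be the cone of $\cO_\cX\to R\rho_*\cO$. For an affine open $\Spec B\subset\cX$ we have $\rho^{-1}(\Spec B)=\RZ(L/B)$. By \eqref{eq:loc}, the $i$-th cohomology sheaf of $Q$ on $\Spec B$ is thus associated with $N^i(B)$. Since $B[1/\pi]$ is smooth over $K$, the ideal $J_{B/R}$ contains a power of $\pi$. Hence Theorem \ref{thm:jacobian} shows that
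\begin{equation}\label{eq:torsion}
N(B)\text{ is annihilated by a power of }\pi.
\end{equation}
As $\cX$ is quasi-compact and $Q$ is bounded below, each $H^i(\cX,Q)$ is annihilated by a power of $\pi$. It contains the cokernel of
\[H^i(\cX,\cO)\to H^i(L/R)=H^i(\cF(X)),\]
so $\cF(X)\in\cD^{\ge0}(R)^f$.

If $\ch(K)=0$ or $\dim X\le3$, then $X$ has a regular compactification by \cite{Hir} and \cite[Theorem 1.1]{CP}, and it is smooth if $K$ is perfect. There remains the case of a complete discrete valuation field of positive characteristic. Here we apply the same argument to a regular compactification. Smoothness was used only for \eqref{eq:torsion}, which now holds by Proposition \ref{prop:regular} below.\qed
\end{para}

\begin{para}\label{para:application}\emph{Proof of Theorem \ref{thm:application}.}
Represent $\varphi$ by $g\colon U\to X$, with $j\colon U\hookrightarrow X$ a dense open. By Theorem \ref{thm:comparison} and Lemma \ref{lem:proper} we get an endomorphism $\varphi^*=(j^*)^{-1}g^*$ of $H^i(\cF_k(X))=H^i(X,\cO_X)$. By functoriality it agrees with the one defined in \cite{MRS} through a resolution of the graph, when such a resolution exists.

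Take a non-trivial non-archimedean absolute value on $k$, with ring of integers $R$. By Theorem \ref{thm:main}, the image of $H^i(\cF_R(X))$ spans $H^i(X,\cO_X)$, is stable under $\varphi^*$, and lies in a finitely generated $R$-submodule. So the powers of $\varphi^*$ are bounded, and its characteristic polynomial lies in $R[T]$. Finally, if $a\in k$ is not integral over $\Z$, then $|a|>1$ for some non-archimedean absolute value on the subfield generated by $a$, and this absolute value extends to $k$.\qed
\end{para}

\subsection{An extension to regular compactifications}\label{ss:regular}
Let $K$ be a complete discrete valuation field of characteristic $p>0$, and take $\pi$ to be a uniformizer. To detect regularity we use Jacobian ideals over $\F_p$ in place of $R$.

N\'eron's desingularization theorem, see \cite[\S4]{Art} and \cite[Tag 0BJ1]{St}, says the following. Let $\Lambda\subset R$ be an extension of discrete valuation rings of ramification index one, which is separable on residue fields and on fraction fields. Then $R$ is a filtered union of smooth $\Lambda$-subalgebras. (One obtains subalgebras because the N\'eron blowup of a subalgebra of $R$ is again one.) Since $\pi\notin K^p$, this applies to $\Lambda=\F_p[\pi]_{(\pi)}$. So $R$ is a filtered union of smooth $\F_p$-algebras $R_\lambda$.

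\begin{prop}\label{prop:regular}
Let $B\supset R$ be a domain of finite type over $R$ such that $B[1/\pi]$ is regular. Then $N(B)$ is annihilated by a power of $\pi$.
\end{prop}

\begin{proof}
Write $B=R[x]/\fa$ with $x=(x_1,\dots,x_n)$, and put $r=n-\dim B[1/\pi]$. Consider the elements $\det(D_if_j)\in B$, where $f_1,\dots,f_r\in\fa$ and $D_1,\dots,D_r$ are derivations of $R[x]$, not necessarily $R$-linear. It suffices to show that they annihilate $N(B)$ and generate the unit ideal of $B[1/\pi]$.

For the first assertion, let $B_\lambda\subset B$ be the image of $R_\lambda[x]$. Take $\lambda$ so large that $R_\lambda[x]$ contains the $f_j$ and generators of $\fa$. Then $\dim R_\lambda[x]=\dim B_\lambda+r$. So $\Omega_{B_\lambda/\F_p}\otimes B$ is the quotient of the projective module $M=\Omega_{R_\lambda[x]/\F_p}\otimes B$, of rank $\dim B_\lambda+r$, by a submodule containing the $df_j$. The $D_i$ define linear forms on $M$, whence $\det(D_if_j)\in J_{B_\lambda/\F_p}B$. By Theorem \ref{thm:jacobian}, this element annihilates the image of $N(B_\lambda)$ in $N(B)$. These images exhaust $N(B)$.

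For the second assertion, let $\fq\supset\fa$ be a maximal ideal of $K[x]$. By regularity there are $f_1,\dots,f_r\in\fa$ which are linearly independent in $\fq/\fq^2$. This space injects into $\Omega_{K[x]/\F_p}\otimes\kappa(\fq)$ because $\F_p$ is perfect \cite[Theorems 25.2 and 26.9]{Mat}. Hence $\det(D_if_j)\notin\fq$ for suitable $D_i$, each of which is either some $\partial/\partial x_l$ or a derivation $D$ of $K$ acting on coefficients. Let $K_1$ be the field generated over $K^p$ by the coefficients of the $f_j$. It remains to find, for each such $D$, a derivation of $R$ which agrees with some $\pi^mD$ on $R_1=R\cap K_1$.

As $K_1$ is finite over the complete field $K^p$, it is complete, and the $K^p$-linear map $D|_{K_1}$ is bounded. Choose $m$ with $\pi^mD(R_1)\subset R$. Let $(b_\nu)$ consist of lifts of a $p$-basis of the residue field extension of $K/K_1$, together with $\pi$ if the ramification index is $p$. The monomials $b^\alpha$ with $0\le\alpha_\nu<p$ form a basis of $R/\fm_{R_1}R$ over $R_1/\fm_{R_1}$. So each element of $R$ is uniquely a convergent sum $\sum c_\alpha b^\alpha$ with $c_\alpha\in R_1$. Since $b_\nu^p\in R_1$ and $D(b_\nu^p)=0$, the map
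\[\sum c_\alpha b^\alpha\longmapsto\sum\pi^mD(c_\alpha)\,b^\alpha\]
is a derivation of $R$, and it has the required property. This completes the proof of the proposition and of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{MRS26}

\bibitem[Art69]{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[Bar79]{B2} W. Bartenwerfer, \emph{Die h\"oheren metrischen Kohomologiegruppen affinoider R\"aume}, Math. Ann. \textbf{241} (1979), 11--34.

\bibitem[Bar82]{B3} W. Bartenwerfer, \emph{Die strengen metrischen Kohomologiegruppen des Einheitspolyzylinders verschwinden}, Indag. Math. \textbf{44} (1982), 101--106.

\bibitem[CP19]{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

\bibitem[CR11]{CR} A. Chatzistamatiou and K. R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011), 693--775.

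\bibitem[Hir64]{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[HS21]{HS} K. H\"ubner and A. Schmidt, \emph{The tame site of a scheme}, Invent. Math. \textbf{223} (2021), 379--443.

\bibitem[H\"ub21]{Hub} K. H\"ubner, \emph{The adic tame site}, Doc. Math. \textbf{26} (2021), 873--945.

\bibitem[IT21]{IT} S. B. Iyengar and R. Takahashi, \emph{The Jacobian ideal of a commutative ring and annihilators of cohomology}, J. Algebra \textbf{571} (2021), 280--296.

\bibitem[KST20]{KST} M. Kerz, S. Saito and G. Tamme, \emph{Towards a non-archimedean analytic analog of the Bass--Quillen conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020), 1931--1946.

\bibitem[LS81]{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

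\bibitem[Mat86]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MRS26]{MRS} A. Merici, K. R\"ulling and S. Saito, \emph{Birational and $\A^1$-invariant lattices in the cohomology of the structure sheaf over non-archimedean fields}, arXiv:2605.22046.

\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sta]{St} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tem11]{Tem} M. Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. \textbf{185} (2011), 1--42.

\bibitem[vdP82]{vdP} M. van der Put, \emph{Cohomology on affinoid spaces}, Compositio Math. \textbf{45} (1982), 165--198.

\bibitem[ZS60]{ZS} O. Zariski and P. Samuel, \emph{Commutative algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

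\end{document}
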